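\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb}
\usepackage{mathrsfs}

\newcommand{\rad}{\mathop{\mathrm{rad}}\nolimits}
\newcommand{\End}{\mathop{\mathrm{End}}\nolimits}
\newcommand{\rt}{\mathop{\mathrm{rt}}\nolimits}
\newcommand{\hgt}{\mathop{\mathrm{ht}}\nolimits}
\newcommand{\dep}{\mathop{\mathrm{dp}}\nolimits}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\til}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\hone}{\widehat{\mathbf 1}}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\numberwithin{equation}{section}

\title[Universality of projective modules]{Universality of projective modules for monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

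\begin{document}

\begin{abstract}
We prove that a finite dimensional complex algebra is the endomorphism algebra of a projective module over some finite monoid if and only if it is Morita equivalent to the algebra of a quiver with relations whose coefficients lie in a cyclotomic field. Up to Morita equivalence, these are also exactly the direct factors of algebras of invariants of finite monoid algebras, the construction that produces Solomon's descent algebra. Monoids with commuting idempotents suffice for both statements.
\end{abstract}

\maketitle

\section{Introduction}

Much of the present interest in representations of finite monoids goes back to Bidigare, Hanlon and Rockmore~\cite{BHR} and to Brown~\cite{Brown}, who analyzed Markov chains by means of hyperplane face monoids and other left regular bands. Bidigare~\cite{Bidigare} also found that the descent algebra of a finite Coxeter group is anti-isomorphic to the algebra of invariants of its face monoid algebra. The algebras in these applications are not semisimple. The subject has therefore come to be organized around projective modules and the homomorphisms between them, that is, around quivers and relations.

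This program has been pursued for larger and larger classes of monoids. Saliola~\cite{Saliola} treated left regular bands, and Denton, Hivert, Schilling and Thi\'ery~\cite{DHST} treated $\mathscr J$-trivial monoids. Margolis and Steinberg computed the quivers of monoids with basic algebras in~\cite{DO}. In~\cite{MS} they constructed the projective indecomposable modules and the quiver of any monoid whose idempotents generate an $\mathscr R$-trivial monoid, a class which contains all block groups. It has also emerged that particular classes of monoids have rather special algebras. Complex algebras of regular monoids are quasi-hereditary~\cite{Putcha}, and the algebras of bands and of $\mathscr R$-trivial monoids have quiver presentations over the integers~\cite{bands,Rtrivial}. Behind these results lies a general question. What can the homomorphisms between projective modules over a finite monoid look like, and which relations can they satisfy?

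One restriction is known: by Brauer's theorem on splitting fields, the relations can be taken to have coefficients in a cyclotomic field. One might expect many more. A monoid algebra has a basis that is closed under multiplication, and so there are only finitely many monoid algebras of each dimension. Multiplicative bases exist for algebras of finite representation type~\cite{BGRS}, but not in general. It is of no help that every basic algebra is a quotient of a monoid algebra, because passing to a quotient changes the homomorphisms between projective modules.

In this paper we show that Brauer's restriction is the only one. Let $A=\CC Q/I$ be given by a quiver and an admissible ideal generated by relations with cyclotomic coefficients. We construct a finite monoid $M$ and an idempotent $e\in\CC M$ with $e\CC Me\cong A$. This determines all endomorphism algebras of projective modules over finite monoids (Theorem~\ref{t:main}). The monoid $M$ has commuting idempotents, and so it is a block group. If $A$ is local, then $M$ can be taken to consist of a group and a nilpotent ideal, and $e$ to be the idempotent of a linear character of the group. Thus the projective indecomposable modules described in~\cite{MS} already have every endomorphism algebra that is arithmetically possible.

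The same construction answers the corresponding question about invariants. Margolis and Steinberg~\cite{MS} suggest approaching the descent algebra as an idempotent truncation of the algebra of a semidirect product, and invariants of other monoid algebras are studied in~\cite{BCR,CS}. We prove that the blocks of algebras of invariants $(\CC M)^{\Delta}$, with $\Delta$ a group of automorphisms of $M$, are up to Morita equivalence precisely the connected algebras with cyclotomic relations. In particular, a homological statement about blocks holds for all such algebras of invariants only if it holds for every algebra with cyclotomic relations.

The closest earlier results known to us are of two kinds. Auslander~\cite{Auslander} proved that every finite dimensional algebra is the endomorphism algebra of a projective module over an algebra of finite global dimension, and Dlab and Ringel~\cite{DR} showed that his algebra is quasi-hereditary. A subalgebra of Auslander's algebra governs our induction. On the monoid side, Eisele~\cite{Eisele} used monoids consisting of a group and a square-zero ideal to produce unexpected Cartan matrices. Our monoids are a version of his in which the ideal is only nilpotent, so that its multiplication has to be controlled. We work in characteristic zero, and we do not claim that $A$ is a block of $\CC M$ itself.

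The idea of the proof is as follows. If $e$ averages over a group $G$, then $(exe)(eye)$ is the average of the elements $e(xgy)e$. A monoid can therefore imitate a linear combination by letting $g$ choose one of its terms. There are two difficulties: associativity must hold for every choice and not merely on average, and no unwanted elements may survive the averaging. For the first, an element of the monoid will carry a tree listing all of its future products, and $G$ will permute the branches. This is an iterated form of the transfer for ramified coverings~\cite{Smith}. For the second, we arrange that each auxiliary element is cancelled by a symmetry.

The paper is organized as follows. Section~\ref{s:prelim} contains preliminaries and the easy half of the main theorem. Section~\ref{s:models} introduces the models on which the induction is run. The inductive step occupies Sections~\ref{s:monoid} and~\ref{s:bimodule}, which enlarge first the monoid and then a bimodule over it. The main theorem and its consequences are in the last section.

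\section{Preliminaries}\label{s:prelim}

\subsection{Finite monoids}
All monoids are finite; a general reference is~\cite{repbook}. We write $M^\times$ for the group of units of $M$ and $M^\circ$ for the ideal of non-units. An ideal of a monoid with zero is \emph{nilpotent} if one of its powers is $\{0\}$. A monoid is a \emph{block group} if distinct idempotents generate distinct principal left ideals and distinct principal right ideals. This is the case whenever the idempotents commute.

If a finite group $\Delta$ acts on $M$ by automorphisms and $e$ is the average of its elements, then $x\mapsto xe$ is an isomorphism
\begin{equation}\label{eq:invariants}
(\CC M)^{\Delta}\cong e\,\CC[M\rtimes\Delta]\,e.
\end{equation}

\subsection{Finite dimensional algebras}
Algebras and modules are finite dimensional. An algebra over a field $K$ is \emph{split} if its quotient by the radical is a product of matrix algebras over $K$, and \emph{split basic} if this quotient is a product of copies of $K$. We say that a complex algebra has a \emph{cyclotomic form} if it is isomorphic to $\CC\otimes_KA_0$ for a split algebra $A_0$ over a cyclotomic field $K$.

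\begin{Lemma}\label{l:form}
If a complex algebra $A$ has a cyclotomic form and $P$ is a projective $A$-module, then $\End_A(P)$ has a cyclotomic form.
\end{Lemma}
\begin{proof}
Let $A=\CC\otimes_KA_0$ with $A_0$ split. Primitive idempotents of $A_0$ remain primitive in $A$, and so $P\cong\CC\otimes_KP_0$ with $P_0$ projective. Then $\End_A(P)\cong\CC\otimes_K\End_{A_0}(P_0)$. The algebra $\End_{A_0}(P_0)$ is split because its quotient by the radical is $\End_{A_0}(P_0/\rad P_0)$.
\end{proof}

In particular, having a cyclotomic form is a Morita invariant property which passes to direct factors. By Gabriel's theorem~\cite{ASS}, it is equivalent to being Morita equivalent to some $\CC Q/I$, where the admissible ideal $I$ is generated by relations with coefficients in a cyclotomic field.

Until the end of Section~\ref{s:bimodule} we fix a finite group $Z$ of complex roots of unity containing $-1$, the field $K=\QQ(Z)$, and a split basic $K$-algebra $A$. Let $N=\rad A$, let $N^L=0$, and let $\varepsilon_1,\ldots,\varepsilon_n$ be a complete set of primitive orthogonal idempotents of $A$. Put
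\[\Lambda=\bigoplus_{1\leq i,j\leq L}\Lambda_{ji},\qquad \Lambda_{ji}=N^{\max(j-i,0)}/N^j.\]
The multiplication of $A$ induces maps $\Lambda_{kj}\times\Lambda_{ji}\to\Lambda_{ki}$, and these make $\Lambda$ an algebra of matrices. It is a subalgebra of Auslander's algebra $\End_A(\bigoplus_iA/N^i)$. Let $f_j$ and $f_{j,v}$ be the classes of $1$ and $\varepsilon_v$ in $\Lambda_{jj}$. For $i<j$, let $\tau_{ij}$ be the class of $1$ in $\Lambda_{ij}$. Set $\Lambda(s)=\bigoplus_{i,j\geq s}\Lambda_{ji}$, so that $\Lambda(1)=\Lambda$ and $\Lambda(L)=A$.

We call a pair $(j,v)$ a \emph{type} of \emph{level} $j$ and \emph{vertex} $v$. A non-zero element of $f_{k,v}\Lambda f_{j,u}$ is \emph{homogeneous}, with \emph{source} $(j,u)$ and \emph{target} $(k,v)$.

\begin{Lemma}\label{l:Lambda}
\begin{enumerate}
\item The algebra $\Lambda(s)$ is split basic with primitive idempotents $f_{j,v}$, $j\geq s$. Its radical is the sum of the $\Lambda_{ji}$ with $i\neq j$ and of the subspaces $N/N^j\subseteq\Lambda_{jj}$, where $i,j\geq s$.
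\item For $i<j$, right multiplication by $\tau_{ij}$ is an injection $\Lambda_{ki}\to\Lambda_{kj}$. It is onto if $k\leq i$, and has image $N/N^j$ if $k=j=i+1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The subspace in (1) is an ideal, and the quotient by it is a product of copies of $K$. Each of its summands either lowers the level or is represented by elements of $N$. Hence among any $L$ consecutive factors of a non-zero product, one comes from $N$, and so the ideal is nilpotent. The map in (2) is the inclusion of $N^{\max(k-i,0)}/N^k$ in $N^{\max(k-j,0)}/N^k$.
\end{proof}

\subsection{The representation theory of finite monoids}
A field is a splitting field for a monoid if it is one for each maximal subgroup~\cite[Proposition~4.6]{MS}. By Brauer's theorem, some cyclotomic field has this property. Thus $\CC M$ has a cyclotomic form, and Lemma~\ref{l:form} together with \eqref{eq:invariants} gives the following.

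\begin{Prop}\label{p:necessary}
Endomorphism algebras of projective $\CC M$-modules have cyclotomic forms. So does every algebra that is Morita equivalent to a direct factor of an algebra of invariants $(\CC M)^{\Delta}$.
\end{Prop}

\section{Framed monoids and models}\label{s:models}

A \emph{framed monoid} is a monoid $M$ with zero, together with a group $G$ and idempotents $e_1,\ldots,e_n$, such that the following hold.
\begin{enumerate}
\item $M^\times=Z\times G$, and $Z$ is central in $M$.
\item The $e_v$ commute with the units, $e_ue_v=0$ for $u\neq v$, and the elements $ge_v$ with $g\in M^\times$ are distinct non-zero non-units. We write $M_0$ for the submonoid formed by these elements, the units and zero.
\item $\mathcal N=(M\setminus M_0)\cup\{0\}$ is a nilpotent ideal.
\item Every non-unit belongs to some $e_vMe_u$.
\end{enumerate}
The idempotents of $M$ are then $0$, $1$ and the $e_v$, and they commute.

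By an \emph{$M$-set} we mean a finite right $M$-set $X$ with a base point $0$, such that $x0=0=0m$ for all $x$ and $m$, and each element of $X$ is fixed by some $e_u$. An example is $M^\circ$. The wedge $X\vee Y$ is the disjoint union with base points identified. We write $x^-$ for the image of $x$ under $-1\in Z$.

Three objects are attached to an $M$-set $X$. The first is the rational vector space $\QQ[X]$ with basis $X\setminus\{0\}$, in which the base point is identified with the zero vector. The second is
\[K[X]=\QQ[X]\otimes_{\QQ Z}K,\]
on which $Z$ acts by scalars. Representatives of the free $Z$-orbits form a basis of $K[X]$, and all other elements of $X$ vanish in it. The third is the $M$-set $|X|=X/Z$; the orbit of $x$ is denoted $|x|$. Note that $B=K[M^\circ]$ is an algebra with identity $\sum_ve_v$, and that $K[X]$ is a right $B$-module. We put
\[\epsilon=\frac1{|G|}\sum_{g\in G}\sum_{v}ge_v\in B.\]

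A \emph{positive map} from $X$ to $Y$ is an $M$-linear map $h\colon\QQ[X]\to\QQ[Y]$ whose matrix has non-negative entries. We say that $y$ \emph{occurs} in $h(x)$ if its coefficient is non-zero. A positive map induces a linear map $K[X]\to K[Y]$ and a positive map $|h|$ from $|X|$ to $|Y|$. A \emph{majorant} of an $M$-linear map $\psi\colon K[X]\to K[Y]$ is a positive map $h$ from $|X|$ to $|Y|$ such that each $\psi(x)$ is a linear combination of elements $y$ for which $|y|$ occurs in $h(|x|)$. Sums and composites of majorants are majorants of the sums and composites.

\begin{Lemma}\label{l:lift}
If $h$ is a majorant of $\psi$, then $\psi$ is induced by a positive map $\psi^+$ from $X$ to $Y$ such that $|y|$ occurs in $h(|x|)$ whenever $y$ occurs in $\psi^+(x)$.
\end{Lemma}
\begin{proof}
Let $\eta\in\QQ Z$ be the idempotent such that $\QQ Z\eta$ maps isomorphically onto $K$, and identify $K[X]$ with $\QQ[X]\eta$. Then $\psi_0(x)=\psi(x\eta)$ defines an $M$-linear map $\QQ[X]\to\QQ[Y]$ inducing $\psi$, and $\psi_0(x)$ is supported on the orbits occurring in $h(|x|)$. Let $h_0(x)$ be obtained from $h(|x|)$ by replacing each $|y|$ with $\sum_{z\in Z}yz$. Then $h_0$ is a positive map, and it induces zero because $Z\neq1$. Take $\psi^+=\psi_0+Ch_0$ with $C$ a large integer.
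\end{proof}

A positive endomorphism $h$ \emph{raises} a function $\hgt$, defined on the non-zero elements and with values in a totally ordered set, if $\hgt(y)>\hgt(x)$ whenever $y$ occurs in $h(x)$. In this case $h$ is nilpotent. Conversely, a nilpotent $h$ raises the function
\begin{equation}\label{eq:height}
\hgt(x)=-\max\{k\mid h^k(x)\neq0\},
\end{equation}
which is invariant under the action of the units.

We can now state the inductive hypothesis. A \emph{model of level $s$} consists of a framed monoid $M$, an $M$-set
\[X=\bigvee_{j\geq s}\bigvee_vX_{j,v}\qquad\text{with}\qquad X_{s,v}=G\backslash e_vM,\]
and a left $\Lambda(s)$-module structure on $V=K[X]$ which commutes with $M$ and in which $f_{j,v}$ acts as the projection onto $K[X_{j,v}]$. Writing $\one_v=Ge_v\in X_{s,v}$ and $\one=\sum_v\one_v\in V$, we require the following two conditions.
\begin{itemize}
\item[(M1)] The map $x\mapsto x\one$ is a bijection $\Lambda(s)f_s\to V\epsilon$.
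\item[(M2)] There is a nilpotent positive endomorphism $h$ of $|X|$ which is a majorant of the action of each element of $\rad\Lambda(s)$, and no $|\one_v|$ occurs in any $h(|x|)$.
\end{itemize}

\begin{Prop}\label{p:ends}
A model of level $1$ exists. For a model of level $L$, we have $\epsilon B\epsilon\cong A$.
\end{Prop}
\begin{proof}
For the first claim take $G=1$ and $M=M_0$. Choose a homogeneous basis $\mathcal C$ of $\Lambda f_1$ consisting of the $f_{1,v}$ followed by a basis of $(\rad\Lambda)f_1$. We can arrange that the radical maps each basis element into the span of the later ones. Let $X=\mathcal CZ\cup\{0\}$, with $e_u$ acting as $f_{1,u}$ on the right. Then $V=\Lambda f_1$ and (M1) holds. For (M2), let $h$ send each basis element to the sum of the later ones that lie in the radical and have the same source.

At level $L$ we have $V=K[G\backslash M^\circ]\cong\epsilon B$, with $\one$ corresponding to $\epsilon$. The action of $A$ is a homomorphism $A\to\End_B(\epsilon B)=\epsilon B\epsilon$, and (M1) says that it is bijective.
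\end{proof}

\section{Enlarging the monoid}\label{s:monoid}

In this section and the next we fix a model of level $s<L$, and construct a model of level $s+1$. We keep the notation $M,G,X,V,h$, and define $\hgt$ on $X$ by applying \eqref{eq:height} to orbits. Put
\[X'=\bigvee_{j>s}\bigvee_vX_{j,v},\qquad X_{s+1}=\bigvee_vX_{s+1,v},\qquad V'=K[X'].\]
Write $\Lambda'=\Lambda(s+1)$, $J=\rad\Lambda'$, $f=f_{s+1}$ and $I=\Lambda'f\Lambda'$. Let $S\subseteq\Lambda'$ be the span of the $f_{j,v}$ with $j>s$. Put $\tau=\tau_{s,s+1}$, and $\pi_{j,v}=\tau_{s+1,j}f_{j,v}$ for $j>s+1$.

Lemma~\ref{l:Lambda} has two consequences. First, $x\mapsto x\tau$ is a bijection from $\bigoplus_{j>s}\Lambda_{js}$ onto a left ideal $J_0$ of $\Lambda'$ with $fJf\subseteq J_0\subseteq Jf$. Second,
\begin{equation}\label{eq:I}
I=\Lambda'f\oplus\bigoplus_{j>s+1}\bigoplus_v\Lambda'f_{s+1,v}\pi_{j,v},
\end{equation}
and $x\mapsto x\pi_{j,v}$ is injective on $\Lambda'f_{s+1,v}$.

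Choose homogeneous elements $a_1,\ldots,a_r\in Jf$ giving a basis of $Jf/J_0$, and homogeneous elements $b_1,\ldots,b_q\in J$ giving a basis of $(J+I)/I$. Since $J$ is nilpotent, we may assume that
\begin{equation}\label{eq:order}
Ja_i\subseteq J_0+\sum_{k<i}Ka_k,\qquad Jb_l\subseteq I+\sum_{k>l}Kb_k.
\end{equation}
The targets of the $a_i$, and the sources and targets of the $b_l$, have level greater than $s+1$. We refer to the $a_i$, the $b_l$ and the $\pi_{j,v}$ as \emph{letters}.

\subsection{Labelled trees}
For each letter $c$, Lemma~\ref{l:lift} provides a positive endomorphism $c^+$ of $X'$ which induces $c$ and raises $\hgt$. Discarding components, we may assume that $c^+$ vanishes outside the summand indexed by the source of $c$, and maps into the summand indexed by its target.

In the same way we lift $\tau$ to a positive map $\tau^+$ taking each $X_{s+1,v}$ to $X_{s,v}$ and vanishing on the other summands of $X'$. Composing with $Gm\mapsto|G|^{-1}\sum_ggm$ gives a positive map $\rho^+$ from $X'$ to $M^\circ$, where $\rho$ is a new symbol. It satisfies
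\begin{equation}\label{eq:rho}
\one\,\rho^+(x)=\tau x\quad\text{in }V\qquad(x\in X_{s+1}).
\end{equation}
If $m$ occurs in $\rho^+(x)$, then $|Gm|$ occurs in $h(|x|)$, and so $m\in\mathcal N$ by (M2).

Regard all the $c^+$, including $\rho^+$, as endomorphisms of $X'\vee M^\circ$ which vanish on $M^\circ$. Choose $R\geq2$ such that any composite of $R$ of them is zero. Choose positive integers $d$ and $D$ such that each $d\,c^+(x)$ has integer coefficients whose sum is at most $D$.

Consider the tree of all words in the pairs $(c,t)$, where $c$ is a letter or $\rho$, and $1\leq t\leq D$. A \emph{labelling} is a function $\xi$ from words to $X'\vee M^\circ$ such that $\xi(\emptyset)\in X_{s+1}$ and
\begin{equation}\label{eq:label}
\sum_{t=1}^D\xi(\nu(c,t))=d\,c^+(\xi(\nu))\quad\text{in }\QQ[X'\vee M^\circ]
\end{equation}
for all $\nu$ and $c$. We call $\xi(\emptyset)$ the \emph{root}. Labellings vanish on words of length at least $R$. They form an $M$-set under the pointwise action, because the $c^+$ are $M$-linear. Let $H$ be the finite group of automorphisms of the tree generated by the following: for a word $\nu$ of length less than $R$ and a symbol $c$, permute the $D$ subtrees at the words $\nu(c,t)$ by changing $t$ only. It acts on the left of the set of labellings, commuting with $M$.

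\begin{Lemma}\label{l:orbit}
The labellings with a given root $x\in X_{s+1}$ form a single $H$-orbit.
\end{Lemma}
\begin{proof}
Given $\xi(\nu)$, equation \eqref{eq:label} prescribes the multiset of the labels $\xi(\nu(c,t))$, padded with zeros, and allows them to be listed in any order. Existence and transitivity follow by induction on the length of $\nu$.
\end{proof}

\subsection{The new monoid}
Let $\Xi$ consist of a base point and all triples $p=(\xi,g,i)$, where $\xi$ is a non-zero labelling, $g\in G$ and $0\leq i\leq r$. A triple with $\xi=0$ is understood to be the base point. We call $i$ the \emph{slot} of $p$ and put $\rt(p)=\xi(\emptyset)$. The monoid $M$ acts on the right of $\Xi$ through the first coordinate. The group
\[\wh G=H\times G\times\mathfrak S_{r+1}\]
acts on the left coordinatewise, where $\mathfrak S_{r+1}$ permutes the slots. By Lemma~\ref{l:orbit}, the map $\rt$ identifies $\wh G\backslash\Xi$ with $X_{s+1}$.

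Let $\Gamma_0\supseteq M_0$ be the framed monoid with group $\wh G$ and trivial nilpotent ideal. It acts on the left of $\Xi$, commuting with $M$. Here $Z$ acts as it does on the right, and $e_v$ fixes the points with root in $X_{s+1,v}$ and sends the others to $0$. Define a map of $M$-sets $\lambda\colon\Xi\to\mathcal N$ by
\[\lambda(\xi,g,i)=\begin{cases}g\,\xi(\rho,1),&\text{if}\ i=0\\0,&\text{otherwise.}\end{cases}\]
It satisfies $\lambda(mp)=m\lambda(p)$ for $m\in M_0$.

A \emph{path} is a non-empty word $\nu=(c_1,t_1)\cdots(c_k,t_k)$ in which all the $c_i$ are letters, the source of $c_1$ has level $s+1$, and the source of each later letter is the target of its predecessor. The source of $\nu$ is that of $c_1$, and its target is that of $c_k$. For a path $\nu$ and a slot $i$, define maps of $M$-sets which vanish outside slot $i$ by
\[\ev_{i,\nu}(\xi,g,i)=\xi(\nu)\in X',\qquad\sh_{i,\nu}(\xi,g,i)=(\xi_\nu,1,0)\in\Xi.\]
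Here $\xi_\nu(\nu')=\xi(\nu\nu')$, and $\sh_{i,\nu}$ is defined only when the target of $\nu$ has level $s+1$. Note that $\rt\circ\,\sh_{i,\nu}=\ev_{i,\nu}$.

A \emph{tag} is a triple $\delta=(\iota,i,\nu)$, where $\nu$ is a path of length less than $R$ and $\iota\in\wh G$ is an involution which moves the slot $i$. Its source and target are those of $\nu$. Define $\ev_\delta\colon\Xi\to X'$ by
\[\ev_\delta(p)=\begin{cases}\ev_{i,\nu}(p),&\text{if $p$ has slot $i$}\\ \ev_{i,\nu}(\iota p)^-,&\text{if $\iota p$ has slot $i$}\\0,&\text{otherwise.}\end{cases}\]
If the target has level $s+1$, define $\sh_\delta\colon\Xi\to\Xi$ from $\sh_{i,\nu}$ in the same way. Then
\begin{equation}\label{eq:odd}
\ev_\delta(\iota p)=\ev_\delta(p)^-,\qquad\sh_\delta(\iota p)=\sh_\delta(p)^-,\qquad\rt\circ\,\sh_\delta=\ev_\delta.
\end{equation}

Let $\Gamma_1$ consist of the zero map and all maps $\Xi\to\Xi$ of the form
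\[\gamma_0\,\sh_{\delta_1}\gamma_1\cdots\sh_{\delta_k}\gamma_k\qquad(k\geq1,\ \gamma_i\in\Gamma_0).\]
Each $\sh_\delta$ strictly increases the height of the root, unless it gives $0$. So a non-zero $\gamma\in\Gamma_1$ has a longest expression of this form, and we call its $k$ the \emph{depth} $\dep(\gamma)$. Non-zero elements of $\Gamma_0$ have depth $0$. Let $\Gamma$ be the disjoint union of $\Gamma_0$ and $\Gamma_1$ with the zeros identified, where products involving $\Gamma_1$ are composites of maps. This is a framed monoid with group $\wh G$, and it acts on the left of $\Xi$, commuting with $M$.

Let $\wh\epsilon\in K[\Gamma^\circ]$ be the idempotent defined by averaging over $\wh G$, as in Section~\ref{s:models}. By \eqref{eq:odd}, each $\gamma\in\Gamma_1$ satisfies $\gamma\iota=\gamma^-$ for some $\iota\in\wh G$. Hence $\gamma\wh\epsilon=0$, and
\begin{equation}\label{eq:Gamma}
K[\Gamma^\circ]\wh\epsilon=\bigoplus_vKe_v\wh\epsilon.
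\end{equation}

For an $M$-set $Y$, let $Y\otimes\Gamma$ be the quotient of $Y\times\Gamma$ by the relations $ym\otimes\gamma=y\otimes m\gamma$ with $m\in M_0$. Each non-zero element can be written as $y\otimes\gamma$ with $y=ye_u$ and $\gamma=e_u\gamma\neq0$. This pair is unique up to replacing it by $(yg,g^{-1}\gamma)$ with $g\in M^\times$. We define
\[\wh M=\Gamma\cup(\Xi\otimes\Gamma),\]
with the zeros identified. The submonoid $\Gamma$ multiplies $\Xi\otimes\Gamma$ on the left through its action on $\Xi$ and on the right through the second factor, and
\[(p\otimes\gamma)(p'\otimes\gamma')=p\,\lambda(\gamma p')\otimes\gamma'.\]

\begin{Prop}\label{p:monoid}
The set $\wh M$ is a framed monoid with group $\wh G$.
\end{Prop}
\begin{proof}
The product is well defined because $\lambda$ commutes with the left action of $M_0$, and because $\lambda$ and $\Gamma$ commute with the right action of $M$. The latter also shows that both bracketings of $(p\otimes\gamma)(p'\otimes\gamma')(p''\otimes\gamma'')$ equal $p\,\lambda(\gamma p')\lambda(\gamma'p'')\otimes\gamma''$. Associativity for triples involving $\Gamma$ is immediate, as are the first, second and fourth axioms of a framed monoid.

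A sufficiently long product of elements of the ideal $\Gamma_1\cup(\Xi\otimes\Gamma)$ contains either many consecutive factors from $\Gamma_1$ or many factors from $\Xi\otimes\Gamma$. It vanishes in the first case because depth is bounded, and in the second because $\lambda$ takes values in $\mathcal N$.
\end{proof}

\subsection{Attaching cells}
If $Y$ is an $M$-set, then $Y\otimes\Gamma$ is an $\wh M$-set via $(y\otimes\gamma)(p\otimes\gamma')=y\,\lambda(\gamma p)\otimes\gamma'$. Suppose that we are given a vertex $u$, a subgroup $T\leq Z\times\wh G$, and a map of $M$-sets $\partial\colon\Xi\to Y$ such that $\partial(e_up)=\partial(p)=\partial(tp)$ for all $t\in T$. To \emph{attach a cell} $z$ with vertex $u$, group $T$ and boundary $\partial$, we adjoin to $Y\otimes\Gamma$ a copy $\{z\gamma\}$ of the right $\Gamma$-set $T\backslash e_u\Gamma$, identify the zeros, and put
\[z\gamma\cdot(p\otimes\gamma')=\partial(\gamma p)\otimes\gamma'.\]
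This is an action of $\wh M$, by the calculation in the last proof. Any number of cells can be attached at once.

For any element $z$ of the resulting set, define $\langle z,p\rangle\in Y$ by $z(p\otimes1)=\langle z,p\rangle\otimes1$. Thus $\langle z\gamma,p\rangle=\partial(\gamma p)$ for a cell, and $\langle y\otimes\gamma,p\rangle=y\,\lambda(\gamma p)$. We use the same notation for the induced pairings on linear spans and on $Z$-orbits.

\begin{Lemma}\label{l:extend}
Let $\wh Y$ be obtained from $Y$ by attaching cells, and let $\psi$ be an $M$-linear endomorphism of $K[Y]$. For each cell $z$, with vertex $u$ and group $T$, let $z'\in K[\wh Y]$ be fixed by $e_u$ and $T$ and satisfy
\[\langle z',p\rangle=\psi\langle z,p\rangle\qquad\text{for all }p\in\Xi.\]
Then $\psi\otimes1$ extends uniquely to an $\wh M$-linear endomorphism of $K[\wh Y]$ with $z\mapsto z'$. The same statement holds for positive endomorphisms of $|Y|$ and $|\wh Y|$.
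\end{Lemma}
\begin{proof}
The invariance of $z'$ makes $z\gamma\mapsto z'\gamma$ well defined and $\Gamma$-linear. It is compatible with $p\otimes\gamma'$ because $z'\gamma(p\otimes\gamma')=\langle z',\gamma p\rangle\otimes\gamma'=\psi\langle z,\gamma p\rangle\otimes\gamma'$.
\end{proof}

\section{Enlarging the bimodule}\label{s:bimodule}

We now construct the $\wh M$-set for the new model. We first build a set on which $\Lambda'$ acts only approximately, then correct the action, and finally exhibit a majorant.

\subsection{The cells}
Let $X^0$ be obtained from $X'$ by attaching the following cells.
\begin{itemize}
\item For each $v$, a cell $\hone_v$ with vertex $v$, group $\wh G$ and boundary $p\mapsto\rt(e_vp)$. We assign it the type $(s+1,v)$.
\item For each tag $\delta=(\iota,i,\nu)$ whose target has level greater than $s+1$, an \emph{odd cell} $w_\delta$ with group $\{1,\iota^-\}$ and boundary $\ev_\delta$. Its vertex is that of the source of $\delta$, and its type is the target of $\delta$.
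\end{itemize}
An element $x\otimes\gamma$ has type $(j,v)$ if $x\in X_{j,v}$, and $z\gamma$ has the type of the cell $z$. The elements of each type, together with $0$, form a wedge summand. Since $\wh G\backslash\Xi=X_{s+1}$, the summand of type $(s+1,v)$ is $\wh G\backslash e_v\wh M$, with $\hone_v=\wh Ge_v$. Put $\hone=\sum_v\hone_v$.

If the target of a tag $\delta$ is $(s+1,v)$, we write $w_\delta$ for the element $\hone_v\,\sh_\delta$; it is not an odd cell. For every tag we then have $w_\delta\iota=w_\delta^-$ and $\langle w_\delta,p\rangle=\ev_\delta(p)$. For a letter $c$, let $w_{\delta,c,t}=w_{(\iota,i,\nu(c,t))}$ if this triple is a tag, and let $w_{\delta,c,t}=0$ otherwise. From \eqref{eq:label} we get
\begin{equation}\label{eq:children}
\frac1d\sum_t\langle w_{\delta,c,t},p\rangle=c^+\langle w_\delta,p\rangle\quad\text{in }\QQ[X'].
\end{equation}
If $\nu(c,t)$ is not a path, or has length $R$, then both sides are zero.

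Next we add one cell for each $a_i$. Let $(s+1,u_i)$ be the source of $a_i$. Let $Y_i$ be a copy of the $M$-set consisting of the orbits $|p|$, where $p\in e_{u_i}\Xi$ is zero or has slot less than $i$. Since $Z$ acts trivially on $Y_i$, we have $K[Y_i]=0$; these sets will matter only for the majorant. Let $X^1\supseteq X^0$ be obtained from $X'\vee Y_1\vee\cdots\vee Y_r$ by attaching the cells above and, for each $i$, a cell $\alpha_i$ with vertex $u_i$ and trivial group. Its boundary is given, for $p=(\xi,g,k)\in e_{u_i}\Xi$, by
\[\langle\alpha_i,p\rangle=\begin{cases}|p|\in Y_i,&\text{if}\ k<i\\ \xi(a_i,1),&\text{if}\ k=i\\0,&\text{if}\ k>i.\end{cases}\]
The type of $\alpha_i$ and of $Y_i\otimes\Gamma$ is the target of $a_i$. Put $U=K[X^1]$.

For a letter $c$ or for $c=\rho$, let $\kappa_{c,t}\in H$ exchange the subtrees at the words $(c,1)$ and $(c,t)$. Let $\iota_{i,t}$ be the product of $\kappa_{a_i,t}$ with the transposition of the slots $0$ and $i$. Write $w_{i,t}$ for the odd cell with tag $(\iota_{i,t},i,(a_i,1))$, and put $\beta_i=D^{-1}\sum_tw_{i,t}$. Define a linear map $x\mapsto\til x$ from $Jf$ to $U$ by
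\[\til a_i=\frac Dd(\alpha_i-\beta_i),\qquad\til{x\tau}=\frac1d\sum_tx\one\otimes\kappa_{\rho,t}\qquad\Bigl(x\in\bigoplus_{j>s}\Lambda_{js}\Bigr).\]
If $x$ has source $(s+1,u)$, then $\til x$ is fixed by $e_u$, and its type is the target of $x$.

\begin{Lemma}\label{l:tilde}
Let $x\in Jf$ and $p\in\Xi$. Then $\langle\til x,p\rangle\in V'$ equals $x\rt(p)$ if $p$ has slot $0$, and is zero otherwise. Consequently, $\langle(r+1)\til x\,\wh\epsilon,p\rangle=x\rt(p)$ for all $p$.
\end{Lemma}
\begin{proof}
Let $p=(\xi,g,k)$. The pairings of $\alpha_i$ and $\beta_i$ with $p$ agree if $k=i$, and both vanish in $V'$ if $k\neq0,i$. If $k=0$, then $\langle\alpha_i,p\rangle=0$ in $V'$, while \eqref{eq:label} gives
\[\langle\beta_i,p\rangle=-\frac1D\sum_t\xi(a_i,t)=-\frac dD\,a_i\rt(p).\]
This proves the claim for $a_i$. The pairing of $\til{x\tau}$ with $p$ vanishes unless $k=0$. In that case $\one g=\one$, \eqref{eq:label} and \eqref{eq:rho} show that it equals
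\[\frac1d\sum_tx\one\,g\,\xi(\rho,t)=x\one\,\rho^+(\rt(p))=x\tau\rt(p).\]
The last assertion follows because $\wh G$ fixes roots and is transitive on slots.
\end{proof}

\subsection{The action}
We define $\wh M$-linear endomorphisms $\phi_c$ of $U$, depending linearly on $c\in\Lambda'$. The idempotent $f_{j,v}$ acts as the projection onto the part of type $(j,v)$. For $c\in J$, the map $\phi_c$ extends the action of $c$ on $V'$ as in Lemma~\ref{l:extend}, and its values on the cells are as follows. First,
\[\phi_c(\hone_v)=(r+1)\,\til{cf_{s+1,v}}\,\wh\epsilon.\]
This defines every $\phi_c$ on the part of level $s+1$. Next, if $w_\delta$ is an odd cell, then
\[\phi_c(w_\delta)=\begin{cases}d^{-1}\sum_tw_{\delta,c,t},&\text{if $c$ is some $b_l$ or $\pi_{j,v}$}\\ \phi_x\phi_{\pi_{j,v}}(w_\delta),&\text{if $c=x\pi_{j,v}$ with $x\in Jf_{s+1,v}$}\\0,&\text{if}\ c\in Jf.\end{cases}\]
By \eqref{eq:I} and the choice of the $b_l$, this extends uniquely to a linear function of $c\in J$. Finally,
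\[\phi_c(\alpha_i)=\phi_c(\beta_i)+\frac dD\,\til{ca_i}.\]
The hypothesis of Lemma~\ref{l:extend} holds for $\hone_v$ and $\alpha_i$ by Lemma~\ref{l:tilde}, and for $w_\delta$ by \eqref{eq:children}. The definitions respect types, so that $\phi_{ece'}=\phi_e\phi_c\phi_{e'}$ for $e,e'\in S$.

Let $U_0$ be the $\wh M$-submodule of $U$ generated by $K[X'\otimes\Gamma]$, the $\hone_v$ and the $\til a_i$. Let $W$ be the span of the elements $w\gamma$, with $w$ an odd cell and $\gamma\in\Gamma$. Since $\Xi\otimes\Gamma$ maps $U$ into $K[X'\otimes\Gamma]$, and each $\alpha_i$ has trivial group, we have $U=U_0\oplus W$ as $\Gamma$-modules.

\begin{Lemma}\label{l:approx}
Let $c,c'\in\Lambda'$.
\begin{enumerate}
\item $\phi_c(U_0)\subseteq U_0$, and $\phi_{c'c}=\phi_{c'}\phi_c$ on $U_0$.
\item If $c\in I$, then $\phi_c(U)\subseteq U_0$, and $\phi_{c'c}=\phi_{c'}\phi_c$ on $U$.
\item $W\wh\epsilon=0$, and $x\mapsto\phi_x(\hone)$ is a bijection $\Lambda'f\to U\wh\epsilon$.
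\end{enumerate}
\end{Lemma}
\begin{proof}
We have $\phi_c(\til x)=\til{cx}$ for all $x\in Jf$. Indeed, this holds for $x=a_i$ by the definition of $\phi_c(\alpha_i)$, and for $x\in J_0$ because $V$ is a $\Lambda(s)$-module. So (1) holds on the generators $\til a_i$ and $\hone_v$, and it is clear on $K[X'\otimes\Gamma]$.

It suffices to check (2) on $W$. If $c\in\Lambda'f$, then $\phi_c$ and $\phi_{c'c}$ vanish on $W$. If $c=x\pi_{j,v}$ with $x\in\Lambda'f_{s+1,v}$, then $\phi_c=\phi_x\phi_{\pi_{j,v}}$ and $\phi_{c'c}=\phi_{c'x}\phi_{\pi_{j,v}}$ on $W$. As $\phi_{\pi_{j,v}}$ maps into the part of level $s+1$, which lies in $U_0$, we can apply (1).

For (3), an odd cell satisfies $w\wh\epsilon=w\iota\wh\epsilon=-w\wh\epsilon$, and so $W\wh\epsilon=0$ by \eqref{eq:Gamma}. The same equation shows that $y\mapsto y\otimes\wh\epsilon$ is a bijection from $V'\epsilon$ onto $K[X'\otimes\Gamma]\wh\epsilon$, and that the $\hone_v$ and the $\alpha_i\wh\epsilon$ form a basis of a complement to this subspace in $U\wh\epsilon$. The map in (3) is given by
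\[f_{s+1,v}\mapsto\hone_v,\qquad a_i\mapsto C\alpha_i\wh\epsilon,\qquad x\tau\mapsto Cx\one\otimes\wh\epsilon,\]
where $C=(r+1)D/d$. It is bijective since $x\mapsto x\one$ maps $\bigoplus_{j>s}\Lambda_{js}$ bijectively onto $V'\epsilon$, by (M1).
\end{proof}

The relations of $\Lambda'$ need not hold on $W$. Although $W$ is invisible to $\wh\epsilon$, the next step of the induction needs a genuine module, and so we repair them. Let $\Phi\colon\Lambda'\otimes_SU\to U$ be given by $\Phi(c\otimes y)=\phi_c(y)$, and consider the sub-bimodule
\[\mathcal Q=\Lambda'\otimes_SU_0+I\otimes_SU.\]
By Lemma~\ref{l:approx}, $\Phi$ restricts to a bimodule homomorphism $\mathcal Q\to U_0$. Hence
\[\wh V=(\Lambda'\otimes_SU)/(\mathcal Q\cap\ker\Phi)\]
is a left $\Lambda'$-module with a commuting right action of $\wh M$. Identify $y\in U$ with the class of $1\otimes y$, and let $\sigma(c,y)$ be the class of $c\otimes y-1\otimes\phi_c(y)$. The definitions give
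\begin{equation}\label{eq:action}
\begin{split}
c\cdot y&=\phi_c(y)+\sigma(c,y),\\
c\cdot\sigma(b,y)&=\sigma(cb,y)-\sigma(c,\phi_b(y))+(\phi_{cb}-\phi_c\phi_b)(y).
\end{split}
\end{equation}

As a right module, $\wh V$ is the direct sum of $U$ and $\ker\Phi/(\mathcal Q\cap\ker\Phi)$. The map $\sigma$ takes $\Lambda'\otimes_SU$ onto the second summand. Its kernel is $\mathcal Q+1\otimes U$, because $1\otimes\Phi(\mathcal Q)\subseteq\mathcal Q$. Therefore
\begin{equation}\label{eq:decomp}
\wh V\cong U\oplus\bigl(\Lambda'/(I+S)\bigr)\otimes_S(U/U_0)=U\oplus\bigoplus_{l=1}^qb_l\otimes(U/U_0).
\end{equation}

This module comes from an $\wh M$-set. The elements of $X^1$ which are not of the form $w\gamma$ with $w$ an odd cell form, together with $0$, an $\wh M$-subset. Collapse each $Z$-orbit in this subset to a point. The linearization of the quotient is $U/U_0$, since both modules are isomorphic to $W$ over $\Gamma$ and are annihilated by $\Xi\otimes\Gamma$. For $1\leq l\leq q$, let $X^{(l)}$ be a copy of the summand of this quotient indexed by the source of $b_l$, and assign it the target of $b_l$ as its type. Put $X^{(0)}=X^1$ and
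\[\wh X=X^{(0)}\vee X^{(1)}\vee\cdots\vee X^{(q)}.\]
Then $\wh V=K[\wh X]$, with $w\gamma\in X^{(l)}$ corresponding to $\sigma(b_l,w\gamma)$. The idempotents $f_{j,v}$ act as the projections given by the types. The summand of type $(s+1,v)$ is still $\wh G\backslash e_v\wh M$. Since $\sigma(c,\hone)=0$ and $(U/U_0)\wh\epsilon=0$, Lemma~\ref{l:approx}(3) shows that (M1) holds for $\wh V$.

\subsection{The majorant}
It remains to verify (M2). In this subsection all positive maps are between sets of $Z$-orbits, and we omit the bars on elements.

For $1\leq i\leq r+1$, let $\mathcal Z_i\subseteq|X^1|$ consist of the $\alpha_k$ and $w_{k,t}$ with $k<i$, and of the elements $x\otimes\kappa_{\rho,t}$ such that $x\in|X'|$ occurs in some $h(\one_u)$. By (M2), each $\til y$ with $y\in Jf$ is supported on $\mathcal Z_{r+1}$. By \eqref{eq:order}, each $\til{ca_i}$ with $c\in J$ is supported on $\mathcal Z_i$. Elements of $\mathcal Z_i$ pair to zero with all points whose slot is at least $i$.

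\begin{Lemma}\label{l:faces}
Let $z\in\mathcal Z_{r+1}$ and $p\in\Xi$ satisfy $\langle z,p\rangle\neq0$. Then either $\langle z,p\rangle$ belongs to $|X'|$ and has greater height than $\rt(p)$, or $z=\alpha_k$ and $\langle z,p\rangle$ is the copy of $p$ in $Y_k$.
\end{Lemma}
\begin{proof}
If $z$ is $\alpha_k$ or $w_{k,t}$ and the second alternative fails, then $\langle z,p\rangle$ occurs in $|a_k^+|(\rt(p))$. If $z=x\otimes\kappa_{\rho,t}$, then $\langle z,p\rangle=xm$ where $m=\lambda(\kappa_{\rho,t}p)$, and $\one_um=Gm$ occurs in $h(\rt(p))$ for the vertex $u$ with $xe_u=x$. Since $x$ occurs in $h(\one_u)$, the element $xm$ occurs in $h(\one_u)m=h(\one_um)$. So it occurs in $h^2(\rt(p))$.
\end{proof}

We use four kinds of positive maps. The first three exist by Lemma~\ref{l:extend}.
\begin{enumerate}
\item For $c$ one of the $b_l$ or $\pi_{j,v}$, the endomorphism $h_c$ of $|X^0|$ extends $|c^+|$, kills the $\hone_v$, and sends an odd cell $w_\delta$ to $d^{-1}\sum_tw_{\delta,c,t}$. The compatibility condition is \eqref{eq:children}.
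\item The retraction $\theta$ of $|X^1|$ onto $|X^0|$ sends $\alpha_i$ to $\beta_i$, and sends $p\in Y_i$ to $\langle\beta_i,p\rangle$. The compatibility condition holds in slots less than $i$ by definition, and in the remaining slots because $\alpha_i$ and $\beta_i$ have the same boundary there.
\item The endomorphism $h_*$ of $|X^1|$ vanishes on $|X^0|$, sends $\alpha_i$ to $\sum_{z\in\mathcal Z_i}ze_{u_i}$, and sends $p\in Y_i$ to $\sum_{z\in\mathcal Z_i}\langle z,p\rangle$. Here both sides of the compatibility condition vanish in the slots $k\geq i$.
\item The endomorphism $h_\one$ of $|X^1|$ vanishes on the summands of level greater than $s+1$. On the part $|\wh G\backslash\wh M^\circ|$ of level $s+1$ it is given by $\wh Gm\mapsto\sum_{z\in\mathcal Z_{r+1}}\sum_{g\in\wh G}zgm$.
\end{enumerate}
Put $\mu=\sum_ch_c\theta+h_*+h_\one$ and $\mu'=\mu+\mu^2$.

\begin{Lemma}\label{l:major}
The map $\mu'$ is a majorant of $\phi_c$ for each $c\in J$. There is a function $\wh\hgt$ on the non-zero elements of $|X^1|$ which is raised by $\mu$, is not lowered by $\theta$, and attains its least value at each $\hone_v$.
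\end{Lemma}
\begin{proof}
If $c\in Jf$, then $h_\one$ is a majorant of $\phi_c$. On $K[X^0]$, the map $h_c$ is a majorant of $\phi_c$ when $c$ is $b_l$ or $\pi_{j,v}$, and $h_\one h_{\pi_{j,v}}$ is a majorant of $\phi_{x\pi_{j,v}}$ when $x\in Jf_{s+1,v}$. These elements span $J$. In $\phi_c(\alpha_i\gamma)$, the term $\phi_c(\beta_i\gamma)$ is accounted for by precomposing these majorants with $\theta$, and the term $\til{ca_i}\gamma$ is accounted for by $h_*$. This proves the first claim.

Define $\wh\hgt$, with values in $\mathbb Z^3$ ordered lexicographically, by
\begin{align*}
\hone_v\gamma&\mapsto(0,\dep\gamma,0),\\
\alpha_i\gamma&\mapsto(0,\dep\gamma,r+1-i),\\
w_\delta\gamma&\mapsto(0,\dep\gamma,r+k)&&\text{for an odd cell whose path has length $k$},\\
x\otimes\gamma&\mapsto(1,\hgt x,0)&&\text{for }x\in|X'|,\\
p\otimes\gamma&\mapsto(1,\hgt\rt(p),r+1-i)&&\text{for }p\in Y_i.
\end{align*}
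This is well defined, since depth and height are invariant under units. Its least value is attained at the $\hone_v$.

The map $h_c$ raises $\wh\hgt$ on $X'\otimes\Gamma$ because $c^+$ raises $\hgt$; it kills $\hone_v\gamma$. On $w_\delta\gamma$ it lengthens the path if $c=b_l$, and increases the depth if $c=\pi_{j,v}$. The map $\theta$ fixes $|X^0|$. It raises $\wh\hgt$ on $\alpha_i\gamma$ by inspection, and on $Y_i\otimes\Gamma$ by Lemma~\ref{l:faces}.

The maps $h_*$ and $h_\one$ raise $\wh\hgt$ on $\alpha_i\gamma$ and $\hone_v\gamma$, respectively, by the definition of the sets $\mathcal Z_i$. The map $h_*$ raises it on $Y_i\otimes\Gamma$ by Lemma~\ref{l:faces}, since $\mathcal Z_i$ contains $\alpha_k$ only for $k<i$. Finally, $h_\one$ sends $\rt(p)\otimes\gamma$ to the sum of the elements $\langle z,gp\rangle\otimes\gamma$. Each of these has a greater value of $\wh\hgt$ or is zero, again by Lemma~\ref{l:faces}.
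\end{proof}

\begin{Prop}\label{p:step}
The monoid $\wh M$, the set $\wh X$ and the module $\wh V$ form a model of level $s+1$.
\end{Prop}
\begin{proof}
Only (M2) remains to be checked. Each $|X^{(l)}|$ is a copy of a wedge summand of $|X^1|$, and so a positive endomorphism of $|X^1|$ induces a positive map from $|X^{(l)}|$ to $|X^{(l')}|$, by restriction and projection. Let $\wh h$ be the positive endomorphism of $|\wh X|$ whose component from $|X^{(l)}|$ to $|X^{(l')}|$ is induced by
\[\begin{cases}(1+\theta)(\mu'+\mu'^2)+\theta,&\text{if}\ l<l'\\(1+\theta)(\mu'+\mu'^2),&\text{if}\ l\geq l'.\end{cases}\]

Let $c\in J$. The projection $U\to U/U_0\cong W$ sends $\alpha_i\gamma$ to $\beta_i\gamma$, fixes $W$ and kills the other basis elements, and so $\theta$ is a majorant of it. Now examine the terms in \eqref{eq:action}, taking $b=b_l$ and $y=w\gamma$ in the second line. The term $\phi_c(y)$ is accounted for by $\mu'$, and $\sigma(c,y)$ by $\theta$. The term $\sigma(cb_l,y)$ lies in the summands with index $l'>l$ by \eqref{eq:order}, and is accounted for by $\theta$. The last two terms are accounted for by $\theta\mu'$ and $\mu'+\mu'^2$. Thus $\wh h$ is a majorant of the action of $c$.

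By Lemma~\ref{l:major}, $\wh h$ raises the function which takes $x\in|X^{(l)}|$ to $(\wh\hgt(x),l)$, ordered lexicographically. Hence $\wh h$ is nilpotent. This function attains its least value at each $\hone_v$, and so no $\hone_v$ occurs in the image of $\wh h$.
\end{proof}

\section{Endomorphism algebras of projective modules}

If $\chi$ is a linear character of $M^\times$, we write $e_\chi=|M^\times|^{-1}\sum_{g\in M^\times}\chi(g)^{-1}g$ for its idempotent. The group $M^\times$ acts on $M$ by conjugation.

\begin{Thm}\label{t:realize}
Let $A$ be a split basic algebra over a cyclotomic field $K$ (possibly $\QQ$). Then there are a finite monoid $M$ with commuting idempotents, a linear character $\chi\colon M^\times\to K^\times$ and an idempotent $e\in KM$ such that
\[eKMe\cong A\qquad\text{and}\qquad e_\chi KMe_\chi\cong A\times K.\]
Moreover, $A$ is isomorphic to a direct factor of the algebra of invariants $(KM)^{M^\times}$.
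\end{Thm}
\begin{proof}
Let $Z$ be the group of roots of unity of $K$. By Propositions~\ref{p:ends} and~\ref{p:step} there is a model of level $L$, and hence a framed monoid $M$ with $\epsilon B\epsilon\cong A$. Let $\chi\colon Z\times G\to Z$ be the projection, and let $e_Z$ be the central idempotent of $KM$ given by the restriction of $\chi$ to $Z$. Since $Z\neq1$, this idempotent annihilates the zero element of $M$. Thus $e_ZKM$ contains $B$ as an ideal with identity $e_Z\sum_ve_v$, and the quotient is $KG$. It follows that $e_ZKM\cong B\times KG$. Under this isomorphism, $e_\chi$ corresponds to the pair formed by $\epsilon$ and the average of $G$. This proves the two displayed isomorphisms, with $e=e_\chi\sum_ve_v$.

The algebra $(KM)^{M^\times}$ is the centralizer of $M^\times$, and $e_\chi$ is central in it. Each unit $g$ acts on both sides of $e_\chi KMe_\chi$ as the scalar $\chi(g)$, so this subalgebra consists of invariants. Therefore $e_\chi(KM)^{M^\times}=e_\chi KMe_\chi$, and $A$ is a direct factor of it.
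\end{proof}

We now arrive at the main theorem of the paper.

\begin{Thm}\label{t:main}
The following are equivalent for a finite dimensional complex algebra $A$.
\begin{enumerate}
\item $A$ is Morita equivalent to $\CC Q/I$, where $Q$ is a quiver and $I$ is an admissible ideal generated by relations with coefficients in a cyclotomic field.
\item $A\cong\End_{\CC M}(P)$ for a finite monoid $M$ and a finite dimensional projective $\CC M$-module $P$.
\item $A$ is Morita equivalent to a direct factor of $(\CC M)^{\Delta}$ for a finite monoid $M$ and a group $\Delta$ of automorphisms of $M$.
\end{enumerate}
In (2) and (3), one can take $M$ to have commuting idempotents, and hence to be a block group.
\end{Thm}
\begin{proof}
Each of (2) and (3) implies (1) by Proposition~\ref{p:necessary}. Assume (1), and let $A_1=\CC Q/I$. Extending scalars in Theorem~\ref{t:realize} gives (3), and also gives $A_1\cong e\CC Me$. There is a projective right $A_1$-module $P_1$ with endomorphism algebra $A$. Then $P=P_1\otimes_{A_1}e\CC M$ is a projective right $\CC M$-module with the same endomorphism algebra. For left modules, replace $M$ by its opposite.
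\end{proof}

For local algebras the monoid has a particularly simple shape.

\begin{Cor}\label{c:local}
Let $A$ be a local complex algebra with a cyclotomic form. Then there is a finite monoid $M$, whose non-units form a nilpotent ideal, and a linear character $\chi$ of $M^\times$ such that $A\cong e_\chi\CC Me_\chi$. In particular, $A$ is the endomorphism algebra of the projective indecomposable right module $e_\chi\CC M$.
\end{Cor}
\begin{proof}
Here $n=1$. Replace the framed monoid $M$ in the proof of Theorem~\ref{t:realize} by $e_1Me_1$, which is the union of a copy of $Z\times G$ and the ideal $\mathcal N$.
\end{proof}

For a framed monoid, the set $\til L_{e_v}$ of~\cite{MS} is $Me_v\setminus\{0\}$, and the left module $\CC Me$ is the direct sum of the projective indecomposable modules $\CC\til L_{e_v}\otimes_{\CC G_{e_v}}\chi$ of~\cite[Theorem~4.7]{MS}. So these explicit modules suffice to realize every quiver with cyclotomic relations. We record two further consequences.

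\begin{Cor}\label{c:categories}
Let $A$ be a complex algebra with a cyclotomic form. Then there is a finite block group $M$ such that the category of $A$-modules is a Serre quotient of the category of $\CC M$-modules, and the homotopy category of bounded complexes of projective $A$-modules is a full subcategory of the bounded derived category of $\CC M$.
\end{Cor}
\begin{proof}
We may assume that $A=e\CC Me$. The first statement is the standard property of the functor $Y\mapsto Ye$. The second holds because $-\otimes_Ae\CC M$ is fully faithful on projective modules and takes them to projective modules.
\end{proof}

\begin{Cor}\label{c:properties}
Consider a property of finite dimensional complex algebras which is Morita invariant and passes to direct factors. If it holds for $(\CC M)^{\Delta}$ whenever $M$ is a finite block group and $\Delta$ is a group of automorphisms of $M$, then it holds for every algebra with a cyclotomic form.
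\end{Cor}

As an illustration of the arithmetic condition, consider the four dimensional algebras $A_q=\CC\langle x,y\rangle/(x^2,y^2,xy-qyx)$ with $q\neq0$. Multiplication gives a bilinear form on the radical modulo its square, defined up to a scalar. If $b$ is its matrix, then the trace of $b^{-1}b^{T}$ is $q+q^{-1}$, whatever bases are used. So $A_q$ can have a cyclotomic form only if $q+q^{-1}$ lies in a cyclotomic field. Thus $A_2$ is the endomorphism algebra of a projective indecomposable module over a finite monoid, while $A_{\sqrt[3]2}$ is not. The algebras $A_2,A_3,A_4,\ldots$ are pairwise non-isomorphic, and hence the size of $M$ in Theorem~\ref{t:main} cannot be bounded in terms of the dimension of $A$.

Our method leaves two questions open. The auxiliary elements give the other simple $\CC M$-modules extensions with the ones that we use, and so the construction does not determine which algebras are Morita equivalent to blocks of $\CC M$ itself. For instance, we do not know whether every connected quasi-hereditary algebra with a cyclotomic form occurs in this way for a regular monoid, which would be a converse to Putcha's theorem. The construction also averages over large symmetric groups, and so it does not settle the analogous problem in positive characteristic.

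\end{document}
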